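\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Linear Size Path-Reporting Distance Oracles via Reverse Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em path-reporting distance oracle} (PRDO) stores a graph compactly, so that an approximately shortest path between any two vertices can be retrieved quickly. Neiman and Shabat \cite{NS24} proved that for every integer $k\ge1$, every undirected weighted $n$-vertex graph has a PRDO of size $O(n^{1+1/k})$, query time $O(\log k)$ and stretch $k^{\log_{4/3}4}\approx k^{4.82}$. Their proof goes through a hierarchy of clusterings, and the later improvements \cite{ES23,CZ24} use heavier tools.

We give a short proof of this theorem, with stretch $k^2$. The clustering is produced by one greedy scan of the edges, and the stretch follows from one charging argument on a cycle. There is no hierarchy and no case analysis. As in \cite{NS24}, the only oracle used as a black box is that of Thorup and Zwick.
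\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected $n$-vertex graph with positive edge weights $w$, and let $d_G$ be its shortest path metric. A {\em path-reporting distance oracle} (PRDO) with {\em stretch} $\alpha$ is a data structure that answers a query $(u,v)\in V^2$ with a $u$--$v$ path $P$ in $G$ and its weight, where
\[
w(P)\le\alpha\cdot d_G(u,v)~.
\]
Its {\em size} is the number of words it occupies. It has {\em query time} $O(q)$ if it answers in time $O(q+|P|)$, where $|P|$ counts the edges of $P$.

\subsection{Linear Size Path-Reporting Distance Oracles}

The classical PRDO of Thorup and Zwick \cite{TZ05} has stretch $2k-1$ and size $O(kn^{1+1/k})$. Its query time was reduced from $O(k)$ to $O(\log k)$ in \cite{WN13}, and recently to $O(\log\log k)$ in \cite{CL26}. Because of the leading factor $k$, no choice of $k$ brings this size bound below $n\log n$. The oracles of \cite{MN07,C15} avoid this factor but return only distance estimates. The early PRDOs of linear size had polynomial stretch \cite{ENW16} or polynomial query time \cite{EP15}.

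Neiman and Shabat \cite[Theorem 3]{NS24} achieved size $O(n^{1+1/k})$ and query time $O(\log k)$ with stretch $k^{\log_{4/3}4}$. For $k=\log n$ this means linear size and polylogarithmic stretch. With the same size and query time $O(\log\log k)$, the stretch was then lowered to $O(k\log k)$ by Elkin and Shabat \cite{ES23}, using hopsets and approximate distance preservers, and to $12k$ by Chechik and Zhang \cite{CZ24}, building on the oracle of \cite{C15}.

\subsubsection{Our Results}

We prove that for every integer $k\ge1$ there is a PRDO with stretch $k^2$, query time $O(\log k)$ and size $O(n^{1+1/k})$, all of whose answers are simple paths (Theorem~\ref{thm:main}). This implies the main theorem of \cite{NS24} for every $k$, and also their separate theorem for unweighted graphs, whose stretch is $2k(2k+1)$. The contribution is the simplicity of the proof. The tradeoff itself is asymptotically weaker than those of \cite{ES23,CZ24}.

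\subsection{Our Techniques}

The outer framework is that of \cite{NS24}. One contracts the trees of a spanning forest with $O(n/k)$ trees, builds the Thorup-Zwick oracle on the contracted graph, and expands its answers through the trees. The difficulty is to choose the forest so that this expansion is cheap for arbitrary weights.

In \cite{NS24} the forest is built in $\Theta(\log k)$ Bor\r{u}vka phases, each of which is trimmed into stars. The stretch is tracked through the phases, with separate lemmas for edges that leave a cluster, edges inside a cluster, and pairs of vertices inside a cluster.

The simplest earlier route that we know of uses the {\em stretch-friendly partitions} of Bezdrighin et al.\ \cite[Lemma 4.1]{BEG+22}. Elkin and Shabat \cite{ES23} showed how to sparsify a PRDO with these partitions, and their reduction gives stretch $O(k^2)$ when applied to the Thorup-Zwick oracle. These partitions are also built in $\Theta(\log k)$ rounds, in which clusters are matched and merged. An induction over the rounds maintains the sizes of the rooted trees, their radii, and weight conditions for boundary edges and for inner edges.

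We use a single rule instead: {\em scan the edges from heaviest to lightest, and delete each one unless this creates a component with fewer than $t$ vertices}, where $t=\Theta(k)$. The number of clusters is then at most $n/t$ by definition. Moreover, the reason for keeping an edge is exactly what the stretch analysis needs: a kept edge is a lightest edge leaving some set of fewer than $t$ vertices. A cycle that enters this set through the kept edge must exit within $t-1$ steps, through a deleted edge that is at least as heavy. So on any cycle the deleted edges pay for the kept ones.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the Thorup-Zwick theorem. The entire proof is in Section~\ref{sec:main}. Appendix~\ref{sec:ultra} derives a variant of size $n+o(n)$.

\subsection{Bibliographic Note}

The deletion rule is not new. It is a size-constrained form of Kruskal's reverse-delete algorithm \cite{K56}. Laszlo and Mukherjee \cite{LM05} applied it to the edges of a minimum spanning tree, as a heuristic for finding a light spanning forest whose trees are all large. Charging tree edges to heavier boundary edges underlies both \cite{BEG+22} and \cite{NS24}, and an auxiliary edge of weight $d_G(u,v)$ is used in \cite[Appendix C]{NS24}. What we add is the observation that the reverse-delete forest supports this charging directly. We are not aware of an earlier use of this forest for distance oracles.

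\section{Preliminaries}\label{sec:prelim}

As in \cite{NS24}, the graph $G$ is connected. An edge {\em leaves} a set $S\subseteq V$ if exactly one of its endpoints is in $S$. We identify paths and spanning subgraphs with their edge sets, and write $w(A)$ for the total weight of an edge set $A$. A word holds a vertex name, a weight or a distance. Tables are stored with perfect hashing \cite{FKS84}, which takes linear space and constant lookup time. For $k=1$, read $O(\log k)$ as $O(1)$.

\medskip
\noindent{\bf Trees.} In a rooted tree, $p(x)$ is the parent of $x$, and the {\em depth} $h(x)$ is the number of edges between $x$ and the root. If $a\ne b$ and $h(a)\ge h(b)$, then $a$ is not an ancestor of $b$, so the tree path from $a$ to $b$ starts with $\{a,p(a)\}$. Thus, given $h(a)$, $h(b)$ and the parent pointers, we find this path by repeatedly moving a deepest of the two vertices to its parent, until they meet. This takes constant time per edge.

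\subsection{Thorup-Zwick PRDO}

The oracle of \cite{TZ05} stores a collection of trees in the input graph, and answers each query with the path between the two vertices in one of these trees. With the query algorithm of \cite{WN13}, it has the following guarantees.

\begin{theorem}[\cite{TZ05,WN13}]\label{thm:TZ}
For every integer $k\ge1$, every connected undirected weighted graph on $N$ vertices has a PRDO with stretch $2k-1$, query time $O(\log k)$ and size $O(kN^{1+1/k})$. The reported paths are simple, and they all lie in a fixed set of $O(kN^{1+1/k})$ edges.
\end{theorem}

\section{Path-Reporting Distance Oracle for Weighted Graphs}\label{sec:main}

\subsection{Clustering via Reverse Deletion}

\begin{lemma}\label{lem:forest}
For every integer $t\in[1,n]$, the graph $G$ has a spanning forest $F$ whose trees have at least $t$ vertices each, with the following property. For every $e\in F$ there is a set $S_e$ of at most $t-1$ vertices, such that $e$ is the only edge of $F$ leaving $S_e$, and every edge of $G$ leaving $S_e$ has weight at least $w(e)$.
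\end{lemma}

\begin{proof}
Start with $F=E$ and scan the edges in non-increasing order of weight. Delete the scanned edge from $F$, unless this would create a connected component with fewer than $t$ vertices. Since $G$ is connected and $t\le n$, every component of $(V,F)$ has at least $t$ vertices at all times.

Suppose that $e$ is kept, and let $S_e$ be a component with fewer than $t$ vertices that its deletion would have created. At that moment, $e$ is the only edge of $F$ leaving $S_e$. So every other edge of $G$ leaving $S_e$ has already been scanned, and has weight at least $w(e)$. Edges are never added, so $e$ is still the only edge of $F$ leaving $S_e$ when the scan ends. In particular, $e$ lies on no cycle of $F$, and hence $F$ is a forest.
\end{proof}

\subsection{Stretch Analysis}

\begin{lemma}\label{lem:charge}
Let $F$ be the forest of Lemma~\ref{lem:forest}. Every simple path $P$ in $G$, with endpoints $u\neq v$, satisfies
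\[
w(P\cap F)\le 2(t-1)\big(w(P\setminus F)+d_G(u,v)\big)~.
\]
\end{lemma}

\begin{proof}
Close $P$ into a cycle $K$ by a new edge $g\notin F$ between $u$ and $v$, of weight $d_G(u,v)$ (it may be parallel to an edge of $G$). Adding $g$ does not violate Lemma~\ref{lem:forest}: if $g$ leaves $S_e$, then so does some edge of a shortest $u$--$v$ path, and thus $w(g)\ge w(e)$.

Let $e\in P\cap F$. Cross $e$ into $S_e$, and continue around $K$ up to the first edge $f$ that exits $S_e$. This happens before we return to $e$, because the other endpoint of $e$ is outside $S_e$. So $f\ne e$, and Lemma~\ref{lem:forest} gives $f\notin F$ and $w(f)\ge w(e)$. Charge $e$ to $f$.

The vertices visited between $e$ and $f$ are distinct and belong to $S_e$, so $f$ is one of the next $t-1$ edges after $e$. Hence each $f\in K\setminus F$ is charged at most $t-1$ times from each of the two directions, and $w(P\cap F)\le2(t-1)\,w(K\setminus F)$. Finally, $w(K\setminus F)=w(P\setminus F)+d_G(u,v)$.
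\end{proof}

\subsection{A PRDO for Weighted Graphs}

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, every undirected weighted graph $G$ on $n$ vertices has a PRDO with stretch $k^2$, query time $O(\log k)$ and size $O(n^{1+1/k})$. The reported paths are simple.
\end{theorem}

\begin{proof}
We may assume $k\le n$, since the oracle for $k=n$ has size $O(n)$ and serves all larger $k$. Take the forest $F$ of Lemma~\ref{lem:forest} with $t=\lceil k/8\rceil$, and root its trees arbitrarily. Write $C(x)$ for the tree containing $x$.

The {\em cluster-graph} $H$ has a vertex for each tree of $F$. For every two distinct trees $C,C'$ that are joined by an edge of $G$, fix a lightest such edge $e(C,C')$, and join $C,C'$ in $H$ by an edge of the same weight. A path in $G$ projects to a walk in $H$ of no larger weight. So $H$ is connected, and $d_H(C(u),C(v))\le d_G(u,v)$ for all $u,v\in V$.

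The oracle consists of three parts.
\begin{enumerate}
\item The PRDO $TZ$ of Theorem~\ref{thm:TZ} for $H$, with parameter $k$.
\item A table that holds $e(C,C')$ and its weight, for each edge $\{C,C'\}$ that $TZ$ may report.
\item For each $x\in V$, the values $C(x),h(x),p(x)$ and the weight of the edge to $p(x)$.
\end{enumerate}
The graph $H$ has $N\le n/t\le 8n/k$ vertices. Hence $kN\cdot N^{1/k}\le 8n^{1+1/k}$, and the size is $O(n+kN^{1+1/k})=O(n^{1+1/k})$.

On a query $(u,v)$ with $u\ne v$, obtain from $TZ$ a simple path $Q=(C_1,\dots,C_q)$ from $C(u)$ to $C(v)$, where possibly $q=1$. Look up the edges $e(C_j,C_{j+1})=\{x_j,y_j\}$, with $x_j\in C_j$ and $y_j\in C_{j+1}$, and set $y_0=u$ and $x_q=v$. For each $j\in[1,q]$, connect $y_{j-1}$ to $x_j$ by the path in the tree $C_j$. Return the resulting $u$--$v$ path $P$ and the sum of its edge weights. The path $P$ is simple, because the trees $C_j$ are disjoint. Since $q\le|P|+1$, the running time is $O(\log k+|P|)$.

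The edges of $P\setminus F$ are exactly the edges $\{x_j,y_j\}$, so $w(P\setminus F)=w(Q)\le(2k-1)d_G(u,v)$. By Lemma~\ref{lem:charge},
\begin{equation}\label{eq:stretch}
w(P)=w(P\setminus F)+w(P\cap F)\le\big(2k-1+4k(t-1)\big)\,d_G(u,v)~.
\end{equation}
As $t-1\le(k-1)/8$, we have $4k(t-1)\le k(k-1)/2\le(k-1)^2$ for every integer $k\ge1$. The stretch is therefore at most $2k-1+(k-1)^2=k^2$.
\end{proof}

\noindent{\bf An Ultra-Compact PRDO.} With a larger $t$, the same forest gives an oracle of size $n+o(n)$. This is not needed for Theorem~\ref{thm:main}, and is shown in Appendix~\ref{sec:ultra}.

\appendix

\section{An Ultra-Compact PRDO for Weighted Graphs}\label{sec:ultra}

We save space as in \cite{NS24,ES23}, by climbing to the root at query time. Like the ultra-compact oracles of \cite{NS24}, this variant does not store the weights of the forest edges, so it reports the path without its weight.

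\begin{theorem}
For all integers $k\ge1$ and $t\in[1,n]$, every undirected weighted graph on $n$ vertices has an oracle that reports simple paths with stretch at most $4kt$, has query time $O(t+\log k)$, and has size $n+O(\frac{k}{t}\cdot n^{1+1/k})$.
\end{theorem}

\begin{proof}
Use the construction of Theorem~\ref{thm:main} with the given $t$. The stretch bound is \eqref{eq:stretch}.

The forest $F$ has no simple path on $2t$ vertices. Indeed, if $e$ were the middle edge of such a path, then $S_e$ would contain one of its two halves, which has $t$ vertices. So all depths are less than $2t$.

In part 3 of the oracle keep only the pointers $p(x)$, with each root pointing to itself. These take $n$ words. Add a table that maps each root to its vertex in $H$, and store with each edge in part 2 the depths of its two endpoints. Everything except the pointers takes $O(kN^{1+1/k})=O(\frac kt\cdot n^{1+1/k})$ words.

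A query $(u,v)$ first climbs from $u$ and $v$ to their roots, which reveals $C(u),C(v),h(u),h(v)$ in time $O(t)$. The depths of the endpoints of all the required tree paths are now available, and the query continues as before.
\end{proof}

For $k=\lceil\log n\rceil$ and $t=\min\{n,\lceil k/\epsilon\rceil\}$, where $\epsilon\in[1/\log n,1]$, this gives size $n+O(\epsilon n)$, stretch $O(\log^2n/\epsilon)$ and query time $O(\log n/\epsilon)$. Taking $\epsilon=o(1)$ gives size $n+o(n)$.

\end{document}
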